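# From degrees to neighborhoods: almost sure limits of collapsed branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collapsed branching process (CBP) is the multigraph obtained from a continuous-time branching process by merging consecutively born individuals into vertices. Garavaglia and van der Hofstad proved that, for fixed out-degree and under a Lipschitz condition, its degree distribution converges in probability. We remove the Lipschitz condition and prove almost sure convergence, allowing random out-degrees of finite mean and dependence among the merged individuals. We then study whole neighborhoods, for independent birth processes with absolutely continuous intensity, a class that contains all the Lipschitz ones. If no difference between the birth times of two siblings has an atom, then the CBP converges locally, almost surely, to an explicit random tree. If some such difference has an atom, then for all large out-degrees a positive fraction of the vertices lies on short cycles.

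## 1. Introduction and main results

### 1.1 The model

This paper describes what a typical vertex of a collapsed branching process sees. These graphs were introduced in [8]. As there, *individuals* are nodes of the family tree and *vertices* are nodes of the multigraph.

A *birth process* is a locally finite point process $\xi$ on $(0,\infty)$, possibly with multiple points. Its points are $T_1\le T_2\le\cdots$, with $T_k=\infty$ if there are fewer than $k$. For measures on $(0,\infty)$ we write $\xi(t)=\xi((0,t])$, which is zero for $t\le0$.

**Definition 1.1 (Collapsed branching process).** Let $M$ be a random positive integer with $m=\mathbb E M<\infty$, and let $\xi_1,\dots,\xi_M$ be birth processes. Take i.i.d. copies $(M_v,\xi_{v,1},\dots,\xi_{v,M_v})_{v\ge1}$ of this vector, and put $S_v=M_1+\dots+M_v$.

Individuals are numbered in order of birth, ties being broken by the number of the parent. Their birth times are $0=\tau_1\le\tau_2\le\cdots$. For $1\le j\le M_v$, individual $i=S_{v-1}+j$ belongs to vertex $v$ and has a child at time $\tau_i+x$ for each point $x$ of $\xi^i:=\xi_{v,j}$.

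The multigraph $G_t$ consists of the vertices having an individual born by time $t$. Every child born by time $t$ gives an edge from its vertex to the vertex of its parent. The CBP is *standard* if, given $M$, the $\xi_j$ are independent copies of one fixed birth process $\xi$.

The model of [8] is the standard CBP with $M\equiv m$. Let $Z(t)$ be the number of individuals born by time $t$, let $N(t)$ be the number of vertices of $G_t$, and let $N_k(t)$ count those of in-degree $k$. *Survival* is the event that infinitely many individuals are born.

Put $\eta=\xi_1+\dots+\xi_M$ and $\nu=m^{-1}\mathbb E\eta$, so that $\nu=\mathbb E\xi$ in the standard case. We assume throughout that there is a Malthusian parameter $\alpha>0$:
$$
\int e^{-\alpha x}\nu(dx)=1 .
$$
Let $\mu=\int xe^{-\alpha x}\nu(dx)$, and let $T$ be an independent exponential variable of rate $\alpha$. In the standard case, $\Theta$ denotes the limit of Nerman's martingale, recalled in Section 2.1.

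### 1.2 Results

**Theorem 1.2 (Almost sure degree distribution).** *Let $p_k=\mathbb P(\eta(T)=k)$.*

1. *Suppose that*
$$
\int e^{-\bar\alpha x}\nu(dx)<\infty\quad\text{for some }\bar\alpha\in(0,\alpha). \tag{1.1}
$$
*Then, almost surely on survival, $N_k(t)/N(t)\to p_k$ for all $k\geq 0$.*

2. *Suppose instead that the CBP is standard, $\nu$ is non-lattice and $\mu<\infty$. Then, almost surely,*
$$
me^{-\alpha t}N(t)\to\frac{\Theta}{\alpha\mu},\qquad me^{-\alpha t}N_k(t)\to\frac{p_k\Theta}{\alpha\mu}.
$$

Theorem 2.5 of [8] gives the statements about $N_k$ in probability, for standard CBPs with constant $M$. It assumes that each function $t\mapsto\mathbb P(\xi(t)=k)$ is Lipschitz, and it uses (1.1) through [8, Theorem 2.3]. By Theorem 1.2, the ratios converge under (1.1), and also on $\{\Theta>0\}$. Some such restriction is needed:

**Proposition 1.3 (The Malthusian property alone is not enough).** *There is a birth process with $\mu<\infty$, satisfying the Lipschitz condition and surviving almost surely, such that for every constant $M$ the ratio $N_0(t)/N(t)$ in the standard CBP does not converge to $p_0$ in probability.*

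Our main result concerns neighborhoods. Distances and cycles ignore orientation, and loops and double edges count as cycles. For $r\ge1$, let $B_r(G,v)$ be the rooted directed multigraph formed by $v$ and all edges having an endpoint at distance less than $r$ from $v$.

To define the limit, let $\mathbb P(M^*=k)=k\mathbb P(M=k)/m$. Let $(\xi^\circ,T^\circ)$ be a birth process with a distinguished point, with law
$$
\mathbb E\,g(\xi^\circ,T^\circ)=\mathbb E\int g(\xi,x)e^{-\alpha x}\xi(dx). \tag{1.2}
$$

**Definition 1.4 (Limiting tree).** The root vertex $o$ of $\mathcal T$ consists of $M$ individuals of common age $T$. The following rules are applied repeatedly, with independent randomness.

- *Children.* Each individual carries a birth process, which is a copy of $\xi$ unless the next rule prescribes it. An individual of age $y$ has a child of age $y-x$ for each point $x\le y$ of this process.
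- *Parents.* An individual of age $y$ that was not created as a child receives a parent of age $y+T^\circ$ with birth process $\xi^\circ$. The point $T^\circ$ stands for the child already present.
- *Mates.* An individual created as a child or as a parent receives $M^*-1$ mates of its own age, and forms a vertex with them.

Edges lead from the vertex of a child to that of its parent. For $M\equiv1$ we denote this tree by $\mathcal S$.

We say that $\xi$ has a *fixed gap* if $\mathbb P(T_l<\infty,\ T_l-T_k=d)>0$ for some $k<l$ and $d\ge0$.

**Theorem 1.5 (Local limit of CBPs).** *Consider a standard CBP with $\nu$ absolutely continuous. Assume either (1.1), or that $\mu<\infty$ and $\mathbb E[Y\log^+Y]<\infty$, where $Y=\int e^{-\alpha x}\xi(dx)$.*

1. *If $\xi$ has no fixed gap, then almost surely on survival, for all $r\geq1$ and all finite rooted directed multigraphs $H$,*
$$
\frac1{N(t)}\#\{v: B_r(G_t,v)\cong H\}\longrightarrow \mathbb P\big(B_r(\mathcal T,o)\cong H\big).
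$$

2. *If $\xi$ has a fixed gap, there is $c>0$, depending only on the law of $\xi$, such that for $M\equiv m$, almost surely on survival,*
$$
\liminf_{t\to\infty}\frac1{N(t)}\#\{v: v\text{ lies on a cycle of length at most }4\}\ge c-\frac2m .
$$

*Thus $G_t$ converges locally to $\mathcal T$ for every out-degree law of finite mean if and only if $\xi$ has no fixed gap.*

The Lipschitz condition makes each $t\mapsto\mathbb P(T_k\le t)$ Lipschitz, and hence $\nu$ absolutely continuous. So Theorem 1.5 covers the whole class treated in [8], and both alternatives occur in that class. For $U$ uniform on $(0,1)$, the process $\delta_U+\delta_{2U}$ falls under part 1, although its first birth determines its second. The process $\delta_U+\delta_{U+1}$ falls under part 2.

### 1.3 Preferential attachment models

Almost sure limits pass directly to discrete time. We record two consequences for preferential attachment models (PAMs).

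**Corollary 1.6 (Pure birth and aging processes).** *Let $\xi$ be a pure birth process with positive rates, possibly time-changed by $t\mapsto\int_0^tg(u)\,du$ for a locally integrable aging function $g\ge0$. Assume (1.1). Then Theorems 1.2 and 1.5(1) apply to the standard CBP, and their conclusions also hold along the birth times $t=\tau_i$.*

Dependence within a vertex allows non-affine attachment and fitness. Give the vertices i.i.d. copies $(M_v,f_v)$ of a pair $(M,f)$, where $f:\{0,1,\dots\}\to(0,\infty)$ is random. Each vertex $v\ge2$ sends $M_v$ edges, one at a time, to earlier vertices. A vertex $u$ of current in-degree $k$ is chosen with probability proportional to $f_u(k)$.

**Corollary 1.7 (General attachment and fitness).** *Let $\psi(\theta)=\sum_{k\ge1}\mathbb E\prod_{i<k}\frac{f(i)}{\theta+f(i)}$. Suppose that $m<\psi(\theta)<\infty$ for some $\theta>0$, and define $\alpha$ by $\psi(\alpha)=m$. Then the fraction of vertices of in-degree $k$ converges almost surely to*
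$$
\mathbb E\Big[\frac{\alpha}{\alpha+f(k)}\prod_{i<k}\frac{f(i)}{\alpha+f(i)}\Big].
$$

### 1.4 Discussion and open problems

**Neighborhoods.** Section 1.4 of [8] asks about the local structure of CBPs, and whether collapsing explains why PAMs are locally tree-like. The closest earlier result is that of Banerjee, Deka and Olvera-Cravioto [2]. They study convergence in probability of *in-components*, for i.i.d. out-degrees of finite mean and Markovian pure birth processes whose rates are bounded below and grow at most linearly. They leave the joint limit of in- and out-components open. Theorem 1.5 identifies that limit, almost surely and without a Markov assumption.

For affine PAMs, local limits were obtained through Pólya urns in [3], and in [7] for out-degrees with a moment of order greater than one.

**Size-biasing.** In the arXiv version of [2], the non-root vertices of the limit are given out-degrees with the law of $M$. For non-constant $M$ this differs from Definition 1.4. The law $M^*$ is forced, because the fraction of edges whose tail has out-degree $k$ tends to $k\mathbb P(M=k)/m$. The same bias appears in [7].

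**Trees and fitness.** For $M\equiv1$, results of this type go back to Nerman [13], and $\mathcal S$ is the stable pedigree of Nerman and Jagers [14]; see also Aldous [1]. Corollary 1.7 is known for trees [9, 15], and multiplicative fitness with several edges per vertex is studied in [5].

**Open problems.** We do not identify the local limit when there is a fixed gap. We also do not treat neighborhoods when $\nu$ has a singular part.

## 2. Overview of the proofs

### 2.1 Tools from branching process theory

By the strong law for the i.i.d. blocks, for every $\phi\ge0$ for which the right-hand side is finite,
$$
\frac1n\sum_{i\le n}\phi(\xi^i)\to\frac1m\mathbb E\sum_{j\le M}\phi(\xi_j)\quad\text{a.s.} \tag{2.1}
$$

Ages decrease with the birth order. The next lemma uses this to evaluate i.i.d. functions at the ages, however the ages depend on these functions.

**Lemma 2.1 (Monotone arrays).** *Let $F_i$ be random nonnegative nondecreasing functions on $\mathbb R$, and let $f$ be deterministic and bounded. Suppose that $n^{-1}\sum_{i\le n}F_i(u)\to f(u)$ a.s. for each $u$, and likewise for the one-sided limits at each $u\in[-\infty,\infty]$. Then, almost surely,*
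$$
\sup_{u_1\ge\dots\ge u_n}\Big|\sum_{i\le n}\big(F_i(u_i)-f(u_i)\big)\Big|=o(n).
$$

*Proof.* Split $\mathbb R$ into finitely many points and open intervals, on each of which $f$ varies by at most $\varepsilon$. The indices with $u_i$ in a given piece form an interval of integers. On a piece $(u,u')$ we have $F_i(u+)\le F_i(u_i)\le F_i(u'-)$. By assumption, sums of $F_i(u+)-f(u+)$ over subintervals of $\{1,\dots,n\}$ are uniformly $o(n)$. The same holds at $u'-$ and at the single points. So the supremum is at most $\varepsilon n+o(n)$. ∎

We use the theorem of Deny and Lau–Rao [10]. It states that if $h\ge0$ is locally integrable on $\mathbb R$ and $h(x)=\int h(x-y)\nu(dy)$ for all $x$, then $e^{-\alpha x}h(x)$ agrees almost everywhere with a function having every point of the support of $\nu$ as a period.

In the standard case, let $Y_i(u)=\int_{(u,\infty)}e^{-\alpha x}\xi^i(dx)$ and $\bar F(u)=\mathbb EY_i(u)=\mathbb P(T^\circ>u)$. Nerman's martingale [13] is $1+\sum_{i\le n}e^{-\alpha\tau_i}(Y_i(0)-1)$. It is the total weight of the pending births, when a birth at time $u$ has weight $e^{-\alpha u}$. It is therefore nonnegative and has a limit $\Theta$. Taking $n=Z(t)$ gives
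$$
W(t):=\sum_{i\le Z(t)}e^{-\alpha\tau_i}Y_i(t-\tau_i)\to\Theta\quad\text{a.s.} \tag{2.2}
$$
If $\nu$ is non-lattice, $\mu<\infty$ and $\mathbb E[Y\log^+Y]<\infty$, then $\Theta>0$ almost surely on survival [6, 13].

### 2.2 Structure of the proofs

If $\nu$ is lattice with span $d$, then $G_t$ changes only at multiples of $d$. In that case we restrict $t$ and $x$ in (2.3) to such multiples.

**Proposition 2.2 (Regular growth).** *Under (1.1), almost surely on survival,*
$$
Z(t-x)/Z(t)\to e^{-\alpha x}\quad\text{for all }x. \tag{2.3}
$$
*Under the hypotheses of Theorem 1.2(2), $e^{-\alpha t}Z(t)\to\Theta/(\alpha\mu)$ almost surely.*

We give a direct proof in Section 3, because dependent blocks fall outside [13], and because the almost sure theorem there has an additional integrability assumption. The principle that regular growth determines the composition of a population appears in [4].

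*Proof of Theorem 1.2.* On survival, $N(t)\sim Z(t)/m$. Part 2 is immediate on $\{\Theta=0\}$. It therefore suffices to show that $N_k(t)/N(t)\to p_k$ almost surely on the event (2.3).

Let $b_v=\tau_{S_{v-1}+1}$ and $\eta_v=\sum_j\xi_{v,j}$. All individuals of vertex $v$ are born in $[b_v,b_{v+1}]$, so its in-degree satisfies
$$
\eta_v(t-b_{v+1})\le D_v(t)\le\eta_v(t-b_v).
$$
Apply Lemma 2.1 to both bounds, with $F_v(u)=\mathbf 1\{\eta_v(u)\ge k\}$ and $f(u)=\mathbb P(\eta(u)\ge k)$. The two resulting sums differ by a telescoping sum, which is at most one. Hence
$$
\#\{v\le N(t):D_v(t)\ge k\}=\sum_{v\le N(t)}f(t-b_v)+o(N(t)).
$$
By (2.3), the empirical law of the ages $t-b_v$ converges to that of $T$. Since $f$ is monotone, it is continuous almost everywhere, and the sum is $(\mathbb Ef(T)+o(1))N(t)$. In the lattice case $T$ is rounded down to the lattice, which does not change $f(T)$. ∎

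We prepare the proof of Theorem 1.5 with two observations. First, the empirical laws of $M_v$ and of $D_v(t)$ converge together with their means, since $\sum_vD_v(t)=Z(t)-1$ and $\mathbb E\eta(T)=m$. They are therefore uniformly integrable:
$$
\lim_{\varepsilon\downarrow0}\limsup_{t\to\infty}\ \max_{|V|\le\varepsilon N(t)}\frac1{N(t)}\sum_{v\in V}\big(M_v+D_v(t)\big)=0, \tag{2.4}
$$
where $V$ ranges over sets of vertices of $G_t$.

Second, fix $r$ and $H$, and let $X(G)=\#\{v:B_r(G,v)\cong H\}$.

**Lemma 2.3 (Changing one edge).** *Adding or deleting an edge or an isolated vertex changes $X$ by at most a constant depending on $r$ and $H$.*

*Proof.* The claim for isolated vertices is clear. Suppose that deleting an edge $e$ changes whether $v$ is counted. Then $v$ is joined to an endpoint of $e$ by a path of length less than $r$ in $G-e$. Since $B_r(\cdot,v)\cong H$ in one of the two graphs, all degrees in $G-e$ along this path are at most the maximal degree of $H$. The number of such $v$ is bounded. ∎

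By Lemma 2.3 and (2.3), it suffices to prove Theorem 1.5(1) along $t\in h\mathbb N$ for each $h>0$.

The main difficulty is that one extra birth shifts the numbers of all later individuals, and so regroups all later vertices. We therefore cut time into cells holding a bounded number of births. If the vertex boundaries were placed independently in different cells, then $X$ would be concentrated and its mean could be computed by exploration. To compare with the true boundaries, we set aside a vanishing fraction of the families. They are too few to be seen locally, but they randomize the number of births that precede each cell. As in [8], we condition on an earlier stage of the process and bound a second moment.

## 3. Birth times: proof of Proposition 2.2

### 3.1 An approximate renewal equation

Choose $\delta>0$ with $\nu(\delta)<1/4$. If $\tau_i\uparrow\tau_\infty<\infty$, then
$$
n\le1+\sum_{i\le n}\xi^i(\tau_\infty-\tau_i)\le O(1)+\sum_{i\le n}\xi^i(\delta),
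$$
which contradicts (2.1). So $Z(t)$ is finite for all $t$. From now on we work on survival; on extinction $\Theta=0$ and there is nothing to prove.

Let $Z_A(t)$ count the individuals born by time $t$ to a parent then older than $A$. Lemma 2.1 with $F_i(u)=\xi^i(u\wedge A)$ gives, for every integer $A\geq1$,
$$
Z(t)=\int_{(0,A]}Z(t-x)\nu(dx)+Z_A(t)+o(Z(t)). \tag{3.1}
$$

**Lemma 3.1 (Lower bound on growth).** *For $\theta\in(0,\alpha)$ there is a random $C<\infty$ such that $Z(t-x)\le Ce^{-\theta x}Z(t)$ for all $t,x\ge0$.*

*Proof.* Choose $A$ with $\int_{(0,A]}e^{-\theta x}\nu(dx)>1$, and put $z(u)=e^{-\theta u}Z(u)$. By (3.1), there is $\kappa>1$ such that $z(u)\ge\kappa\inf_{[u-A,u]}z$ for all large $u$. So for large $u$ and $u'\geq u$, the infimum of $z$ on $[u,u']$ equals its infimum on $[u,u'\wedge(u+A)]$. The latter is at least $e^{-\theta A}z(u)$. Enlarging the constant covers small $u$. ∎

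**Lemma 3.2 (Negligible old parents).** *If*
$$
\lim_{A\to\infty}\limsup_{t\to\infty}Z_A(t)/Z(t)=0, \tag{3.2}
$$
*then (2.3) holds.*

*Proof.* For large $A$ and $t$, (3.1) gives $Z(t)\le\frac12Z(t)+\nu(A)Z(t-\delta)$. So $Z(t+x)/Z(t)$ is bounded in $t$ for each $x$. By Helly's theorem, every sequence of times tending to infinity has a subsequence along which these ratios converge for all real $x$. The limit $h$ is monotone, and $h(0)=1$.

By (3.1) and (3.2), $h(x)=\int h(x-y)\nu(dy)$. In the non-lattice case, the theorem of Deny and Lau–Rao shows that $e^{-\alpha x}h(x)$ is constant almost everywhere, so $h(x)=e^{\alpha x}$ by monotonicity. In the lattice case, $h$ is constant between lattice points, and the same theorem gives $h(x)=e^{\alpha x}$ on the lattice. ∎

Assume (1.1), and take $\theta\in(\bar\alpha,\alpha)$. For $i\le Z(t)$, Lemma 3.1 gives $i\le Z(\tau_i)\le Ce^{-\theta(t-\tau_i)}Z(t)$. Therefore
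$$
Z_A(t)\le\sum_{i\le Z(t)}\Big(\frac{CZ(t)}i\Big)^{\bar\alpha/\theta}\int_{(A,\infty)}e^{-\bar\alpha x}\xi^i(dx).
$$
By (2.1) and summation by parts,
$$
\limsup_{t\to\infty}\frac{Z_A(t)}{Z(t)}\le \frac{C^{\bar\alpha/\theta}}{1-\bar\alpha/\theta}\int_{(A,\infty)}e^{-\bar\alpha x}\nu(dx).
$$
This proves (3.2), and with it the first part of Proposition 2.2.

### 3.2 The exponential normalization

Now assume the hypotheses of Theorem 1.2(2). We have $\bar F(\delta)>0$ and
$$
e^{\alpha t}W(t)\ge\sum_{Z(t-\delta)<i\le Z(t)}Y_i(\delta)=\bar F(\delta)\big(Z(t)-Z(t-\delta)\big)+o(Z(t)).
$$
By Lemma 3.1 there is a random $J$ with $Z(t-J\delta)\le Z(t)/2$ for all $t$. Summing the last display over the times $t-j\delta$, $0\le j<J$, gives $\limsup_t e^{-\alpha t}Z(t)\le2J\Theta/\bar F(\delta)$. This settles the case $\Theta=0$. It also lets us fix an integer $C$ and work on the event that $\Theta>0$ and $Z(t)\le Ce^{\alpha t}$ for all $t$.

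Let $W_A(t)$ be the part of the sum (2.2) with $\tau_i\le t-A$. For integers $l$ and $A$, grouping by $k=\lceil\tau_i\rceil$ gives
$$
W_A(l)\le e^\alpha\sum_iV_{l,i},\qquad V_{l,i}=\sum_{0\le k\le l-A,\ Ce^{\alpha k}\ge i}e^{-\alpha k}Y_i(l-k).
$$
The $V_{l,i}$ are independent over $i$, and $\mathbb E\sum_iV_{l,i}\le C\sum_{k\ge A}\bar F(k)$. Moreover, $\sum_lV_{l,i}\le C'\Gamma_i/i$, where the variables $\Gamma_i=\sum_{k\ge0}Y_i(k)$ are i.i.d. with mean at most $\mu+1$. Thus
$$
\sum_l\operatorname{Var}\Big(\sum_iV_{l,i}\mathbf 1\{\Gamma_i\le i\}\Big)\le C'^2\sum_i i^{-2}\,\mathbb E[\Gamma_1^2;\Gamma_1\le i]<\infty .
$$
Only finitely many $i$ have $\Gamma_i>i$, and for each of them $V_{l,i}\to0$ as $l\to\infty$. Hence
$$
\lim_{A\to\infty}\limsup_{l\to\infty}W_A(l)=0. \tag{3.3}
$$

Since $W(l)-W_A(l)\le e^{-\alpha(l-A)}\sum_{i\le Z(l)}Y_i(0)$, it follows that $\liminf_te^{-\alpha t}Z(t)>0$. A birth in $(l,l+1]$ to a parent older than $A+1$ contributes at least $e^{-\alpha(l+1)}$ to $W_A(l)$. So $Z_{A+1}(t)\le\sum_{l<t}e^{\alpha(l+1)}W_A(l)$, and (3.3) yields (3.2) and (2.3).

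By (2.3), the individuals with age in $[u,u')$ at time $l$ form an interval of $(e^{-\alpha u}-e^{-\alpha u'}+o(1))Z(l)$ indices. Applying (2.1) on a fine partition of $[0,A)$, and using that each $Y_i$ is monotone, we get
$$
W(l)-W_A(l)=e^{-\alpha l}Z(l)\Big(\alpha\int_0^A\bar F(u)\,du+o(1)\Big).
$$
Since $\int_0^\infty\bar F=\mu$, letting $A\to\infty$ gives $e^{-\alpha l}Z(l)\to\Theta/(\alpha\mu)$. By monotonicity, (2.3) holds locally uniformly in $x$, so the limit extends to real times. ∎

## 4. Second moment method: proof of Theorem 1.5(1)

We work on survival, where (2.3) holds by Proposition 2.2, and take $t\in h\mathbb N$. We use three integer parameters $L,A,K$, and put
$$
s=t-A,\qquad n=e^{\alpha A}Z(s),\qquad\Delta=n^{-1/4}.
$$
Then $Z(t)\sim n$. The *age* of an individual is $t$ minus its birth time, and $\rho(dy)=\alpha e^{-\alpha y}dy$ on $[0,\infty)$.

The symbols $o$ and $O$ refer to $t\to\infty$ with the parameters fixed. We write $a\approx b$ if, almost surely,
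$$
\limsup_{L\to\infty}\limsup_{A\to\infty}\limsup_{K\to\infty}\limsup_{t\to\infty}|a-b|=0 .
$$
For measures, the distance is total variation. Since $N(t)\sim n/m$, our goal is
$$
X(G_t)/n\approx m^{-1}\,\mathbb P\big(B_r(\mathcal T,o)\cong H\big). \tag{4.1}
$$

### 4.1 Independent clusters

**Lemma 4.1 (No coincidences).** *Almost surely, no two individuals of the branching process are born at the same time. In $\mathcal S$, given the age of $o$, the intensity measure of the ages of the other individuals has no atoms.*

*Proof.* Fix two genealogical labels. The difference of the birth times is a sum of independent terms, one for each individual on the connecting path that has a child on the path. Each term is, up to sign, a point of a birth process or the difference of two of its points. For $\xi$, these have no finite atoms by assumption. The same holds for $\xi^\circ$, whose law is absolutely continuous with respect to that of $\xi$. In $\mathcal S$ the terms are independent of the age of $o$. ∎

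Let $\mathcal F_s$ be generated by all the $M_v$ and by the birth processes of the individuals born by time $s$. A *founder* is an individual born in $(s,t]$ whose parent was born by time $s$. The birth times $\sigma_j$ of the founders are $\mathcal F_s$-measurable. Given $\mathcal F_s$, their families are independent copies of the branching process.

For $u\le A$, the number of founders born by time $s+u$ is
$$
Z(s+u)-Z(s)-\sum_{i>Z(s)}\xi^i(s+u-\tau_i).
$$
By Lemma 2.1 and (2.3), this number divided by $Z(s)$ tends to
$$
e^{\alpha u}-1-\int_0^u\alpha e^{\alpha v}\nu(u-v)\,dv=\int_0^u\alpha e^{\alpha v}\bar F(v)\,dv .
$$
Hence, weakly on $[0,A]$,
$$
\frac1n\sum_j\delta_{t-\sigma_j}\to\zeta(dy):=\bar F(A-y)\rho(dy). \tag{4.2}
$$

Call every $\lceil n^{1/4}\rceil$-th founder, in order of birth, *reserved*. The *cluster* of a non-reserved founder is the forest of its strict descendants born by time $t$, with their genealogical labels and ages. We replace it by the empty forest if it has more than $K$ members, or two members born within $2\Delta$ of each other. Members of clusters are called *retained*.

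Eventually $n\ge e^{\alpha t/2}$ and there are at most $2n$ founders. Both conditions are $\mathcal F_s$-measurable. So by the Borel–Cantelli lemma, events of conditional probability $O(n^{-1/5})$ occur only finitely often. In particular, McDiarmid's inequality [12] gives the following principle.

> **Concentration.** If a function of the clusters changes by $O(1)$ when one cluster is changed, then almost surely it equals its conditional mean given $\mathcal F_s$, up to $o(n)$.

A *pointed cluster* is a cluster with a distinguished member. Let $n\Lambda_t$ be the conditional intensity measure of all pointed clusters, given $\mathcal F_s$.

To define its limit, take the oldest individual of age less than $A$ among $o$ and its ancestors in $\mathcal S$. Let $\mathcal C$ be the forest of its strict descendants. Set $\mathcal C=\varnothing$ if there is no such individual, or if the forest has more than $K$ members. Let $\Lambda$ be the law of $(\mathcal C,o)$ restricted to the event $\{o\in\mathcal C\}$.

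**Lemma 4.2 (Smoothing).** *Let $g$ be a bounded function of a pointed cluster, continuous in the ages when the pointed genealogy is fixed. Select a member by a rule depending only on the pointed genealogy. Then the image of $g\Lambda_t$ under the age of this member converges in total variation to the corresponding image of $g\Lambda$.*

*Proof.* Reserving founders and imposing the $2\Delta$ separation change $\Lambda_t$ by $o(1)$, by Lemma 4.1. We may thus ignore both.

Let $\Psi(y)$ be the contribution of one founder of age $y$ to the image measure. Record the selected member first by its birth time relative to the founder. The resulting measure is continuous in $y$ in total variation, by dominated convergence, since almost surely nobody is born exactly at relative time $y$. It is absolutely continuous, being dominated by a multiple of $\sum_{k\ge1}\nu^{*k}$. Translation is continuous in $L^1$, so $\Psi$ is continuous in total variation on $[0,A]$. By (4.2), the image measures converge to $\int\Psi\,d\zeta$.

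To identify the limit, let the line from the founder to the distinguished member use the points $x_1,\dots,x_k$. That member has age $y_0=y-\sum_i x_i$, and
$$
\zeta(dy)=\rho(dy_0)\,\bar F(A-y)\prod_ie^{-\alpha x_i}.
$$
By (1.2), the product turns the birth processes along the line into copies of $(\xi^\circ,T^\circ)$. The factor $\bar F(A-y)$ is the probability that the next ancestor is older than $A$. This is the description of $\Lambda$. ∎

As $K\to\infty$ and then $A\to\infty$, the probability that $\mathcal C$ contains $B_r(\mathcal S,o)$ tends to one. In particular, the total mass $|\Lambda|$ tends to one, and the image of $\Lambda_t$ under the age of the distinguished member is $\approx\rho$.

### 4.2 Cells

Cut $(s,t]$ into *cells* $c=(u_c,u_c+L/n]$, the last one possibly shorter. We attach three $\mathcal F_s$-measurable quantities to a cell.

The first is $\lambda(c)$, the conditional mean number of retained individuals born in $c$.

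The second is $b(c)$. For an interval $I$, consider the conditional mean number of pairs of distinct members of one cluster, born in $c$ and in $I$ respectively. Let $b(c)$ be its supremum over intervals $I$ of length $4\Delta$. Put $\varepsilon_t=\big(\sum_cb(c)/n\big)^{1/2}$.

The third measures the randomness supplied by the reserved families. Pick a genealogical label $a$ at random, in such a way that every label, including that of the ancestor, has positive probability. Run an independent branching process. Make a second copy by resampling the birth processes of $a$ and of its descendants. Let $\tilde Z,\tilde Z'$ be the two population sizes, and let $T_1,T_1'$ be the first points of the two birth processes of $a$. Let $\chi$ be the birth time of $a$ plus $T_1$, and set
$$
\mathcal E_\Delta=\big\{T_1<T_1',\ \ \tilde Z(A)+\tilde Z'(A)\le K,\ \ \tilde Z-\tilde Z'=1\text{ on }[\chi,\chi+\Delta]\big\}.
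$$
On this event $\tilde Z=\tilde Z'$ before time $\chi$. Define
$$
q(c)=\sum_{j\text{ reserved}}\mathbb P\big(\mathcal E_\Delta,\ u_c-\Delta<\sigma_j+\chi\le u_c\mid\mathcal F_s\big).
$$

A cell is *typical* if $\lambda(c)\le2\alpha L$, $b(c)\le\varepsilon_t$ and $q(c)\ge n^{2/5}$.

**Lemma 4.3 (Most cells are typical).** *We have $\varepsilon_t\to0$. The set of ages not covered by typical cells has $\rho$-measure $\approx0$.*

*Proof.* By Lemma 4.2, the density of the age under $\Lambda_t$ converges in $L^1$ to a function bounded by $\alpha$. So the cells with $\lambda(c)>2\alpha L$ have total length $o(1)$.

Next, fix $\delta>0$. Take finitely many continuous functions $\phi_l$ with values in $[0,1]$, each supported in an interval of length $\delta$, such that every short enough interval of ages lies in some $\{\phi_l=1\}$. Apply Lemma 4.2 with $g$ equal to the sum of $\phi_l$ over the ages of the non-distinguished members. This gives
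$$
\limsup_{t\to\infty}\varepsilon_t^2\le\int\sup_{|I|\le\delta}\beta_y(I)\,\rho(dy),
$$
where $\beta_y$ is the intensity of the ages of the other members of $\mathcal C$, given that $o$ has age $y$. Each $\beta_y$ has mass at most $K$, and has no atoms by Lemma 4.1. Letting $\delta\downarrow0$ shows that $\varepsilon_t\to0$. The cells with $b(c)>\varepsilon_t$ have total length at most $L\varepsilon_t$.

Finally, $\xi$ has no multiple points, since it has no fixed gap. So on $\{\chi<\infty\}$ the events $\mathcal E_\Delta$ increase, as $\Delta\downarrow0$, to the event $\mathcal E$ given by their first two conditions. Let $\varphi_K$ be the density of $\chi$ on $\mathcal E\cap\{\chi<\infty\}$. The reserved founders satisfy (4.2) with $n^{3/4}$ in place of $n$. View $q(c)/(n^{3/4}\Delta)=q(c)/n^{1/2}$ as a step function of the age. By the continuity of translation in $L^1$, and since $L/n=o(\Delta)$, it converges in $L^1$ to
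$$
y\mapsto\int\varphi_K(y'-y)\,\zeta(dy').
$$

Choose $x_0$ with $\mathbb P(T_1<T_1',\,T_1<x_0)>0$. If the founder has age distributed according to $\zeta$, then the age of $a$ has a distribution equivalent to Lebesgue measure on $[0,A)$. Indeed, summing over all labels gives $\rho$ on $[0,A)$, as in the proof of Lemma 4.2. So as $K\to\infty$, the displayed function increases to a limit that is positive for almost every $y<A-x_0$. Hence the cells with $q(c)<n^{2/5}$ have $\rho$-measure $\approx0$. ∎

A cell is *open* if it is typical and contains at most $L^2$ retained individuals. Given a *pattern* $\omega_c\in\{0,1\}^{L^2}$ for each cell, we build a multigraph from the clusters. In an open cell, list the retained individuals in order of birth, and cut the list after the $i$-th one whenever $\omega_c(i)=1$. The pieces are vertices. Every other retained individual is a vertex by itself. The edges are those of the clusters. By Lemma 2.3, changing one cluster or one pattern changes $X$ by $O(1)$.

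We use two choices of patterns. For an integer $z\geq0$, let
$$
\omega(z)=\big(\mathbf 1\{z+i\in\{S_1,S_2,\dots\}\}\big)_{1\le i\le L^2}.
$$
For a vector $\mathbf z=(z_c)$, let $G[\mathbf z]$ be the graph with patterns $\omega(z_c)$. The true offsets are $\mathbf Z=(Z(u_c))_c$.

Alternatively, take the patterns to be independent segments of the stationary renewal sequence with steps distributed as $M$. Let $\bar X$ be the mean of $X$ over these patterns, with the clusters fixed.

**Lemma 4.4 (Reduction to cells).** $X(G_t)/n\approx X(G[\mathbf Z])/n$.

*Proof.* Call a vertex of $G_t$ *ordinary* if all its $M_v$ individuals are born in one open cell, and everyone born in that cell is retained. The ordinary vertices, and the edges between them, are the same in $G_t$ and $G[\mathbf Z]$. By (2.4) and Lemma 2.3, it suffices to show that the fraction of other vertices is $\approx0$.

By concentration, $(1-|\Lambda|+o(1))n$ individuals are not retained. Each shares an open cell with at most $L^2$ retained ones. We have $L^2(1-|\Lambda|)\approx0$, because $L$ tends to infinity last.

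By Markov's inequality, a retained individual in a typical cell shares it with at least $L^2$ others with probability at most $2\alpha/L$. Together with Lemma 4.3 and concentration, this shows that the fraction of retained individuals outside open cells is $\approx0$.

Finally, each cell boundary splits at most one vertex. For any fixed $y$, at most $yn/L+2+N(t-y)$ vertices are therefore split. Taking $y$ large shows that their fraction is $\approx0$. ∎

### 4.3 First conditional moment asymptotics

For a retained individual $x$, let $f_x$ be the indicator that its vertex is counted by $X$, divided by the number of individuals in that vertex. Then $X=\sum_xf_x$.

Consider the chains of at most $r+1$ clusters that start from the cluster of $x$, and in which consecutive clusters share an open cell. Let $\mathcal N_x$ be the set of open cells met by such chains. Given the clusters, $f_x$ depends only on the patterns in $\mathcal N_x$. Each $\mathcal N_x$ has size $O(1)$, and each cell belongs to $O(1)$ of these sets. Call $x$ *separated* if the points $u_c$, $c\in\mathcal N_x$, are at mutual distance at least $\Delta$.

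**Lemma 4.5 (Exploration).** *Almost surely, all but $o(n)$ retained individuals are separated. Moreover, $\bar X/n\approx m^{-1}\mathbb P(B_r(\mathcal T,o)\cong H)$.*

*Proof.* Both $\bar X$ and the number of non-separated individuals have bounded differences. By concentration it is enough to consider their conditional means. We therefore start from a pointed cluster sampled according to $\Lambda_t$.

*Step 1: an ideal exploration.* Call the members of the starting cluster *sites*. At each site lying in a typical cell $c$, add an independent Poisson process of pointed clusters. Its intensity is $n\Lambda_t$, restricted to the event that the distinguished member is born in $c$. The non-distinguished members of the added clusters become new sites, and we repeat for $r+1$ rounds.

At each site, form vertices from the site and the distinguished members added there, by the rule of Section 4.2 with an independent stationary pattern. The resulting multigraph is a forest.

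The size of this exploration is tight, since $\lambda(c)\le2\alpha L$. Sites in one cluster are more than $2\Delta$ apart. A cluster added at $c$ has a site within $2\Delta$ of a given time with intensity at most $b(c)\le\varepsilon_t$. So with probability $1-o(1)$, all sites are more than $2\Delta$ apart.

Now explore the actual clusters in the same order, revealing at each typical cell all the clusters that meet it. A cluster meets a cell at most once. It meets any given cell with probability at most $\varepsilon'_t=o(1)$, because $\sum_{k\ge1}\nu^{*k}$ is finite and has no atoms on $[0,A]$. The unrevealed clusters are independent, each conditioned to avoid the cells examined so far.

Suppose that $k$ individuals have been revealed, and that we examine a new cell $c$. The intensity of the clusters found there differs from the ideal one by $O(k\varepsilon_t+k\varepsilon_t')$. The first term accounts for clusters that would meet an earlier cell. The second accounts for the conditioning and for the founders already used. Le Cam's Poisson coupling [11] adds an error $O(\varepsilon'_t)$.

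So the two explorations agree with probability $1-o(1)$. This proves the first claim, and lets us compute $\bar X$ in the ideal exploration.

*Step 2: identification of the limit.* We define discrete *types* recursively. The level-$0$ type is trivial. The level-$(j+1)$ type of a cluster pointed at $x$ records the genealogy of the ball of radius $r$ around $x$ in the cluster. For every other member of this ball, it also records the multiset of level-$j$ types of the clusters pointed at the mates of that member.

The same definition applies in $\mathcal T$, where each mate is the root of an independent copy of $\mathcal S$ with prescribed root age. We prove two statements by induction on $j$.

- (a$_j$) The measure of the pair (age, level-$j$ type) under $\Lambda_t$ is $\approx$ its counterpart in $\mathcal T$ for an individual of the root vertex.
- (b$_j$) Let $\pi_{j,t}(y)$ be the law of the multiset of level-$j$ types of the mates of a site of age $y$. Let $\pi_j(y)$ be its counterpart in $\mathcal T$, with $M^*-1$ independent mates. Then $\int\|\pi_{j,t}(y)-\pi_j(y)\|\rho(dy)\approx0$.

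Statement (a$_0$) was noted after Lemma 4.2.

Assume (a$_j$). Write $\lambda_t(y,\kappa)$ and $\lambda_\infty(y,\kappa)$ for the two densities, where $\kappa$ is the type. Fix $\ell$ and consider the ages $y+v/n$ with $|v|\le\ell$. By (a$_j$) and the continuity of translation,
$$
\int\rho(dy)\sum_\kappa\int_{-\ell}^\ell\big|\lambda_t(y+v/n,\kappa)-\lambda_\infty(y,\kappa)\big|\,dv\approx0 .
$$
For $y$ distributed according to $\rho$, this window lies inside one open cell with probability $\approx1$. In the variable $v$, the individuals added in the window may therefore be coupled, with error $\approx0$, to a homogeneous Poisson process of rate $\alpha e^{-\alpha y}$. Their types are then i.i.d., with law proportional to $\lambda_\infty(y,\cdot)$.

The pattern is stationary and independent of the rank of the site in its cell. So the renewal block containing the site has size distributed as $M^*$, independently of the added individuals. As $\ell\to\infty$, this block lies in the window with probability tending to one. This gives (b$_j$).

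Assume (b$_j$). Fix a level-$(j+1)$ type, and let $y_1,\dots,y_k$ be the ages of the other members of its ball. Given the pointed cluster, the probability of this type is the indicator of the correct ball, times a product $\prod_ig_i(y_i)$. Each $g_i$ is a coordinate of $\pi_{j,t}$.

By Lemma 4.2, the marginal of each $y_i$ on the event of the correct ball is $\approx$ a fixed absolutely continuous measure. By (b$_j$), we may thus replace each $g_i$ by its limit, and then, with arbitrarily small error, by a continuous function. Lemma 4.2 now gives convergence of the age density of this type. There are countably many types, and their limiting probabilities sum to one, so (a$_{j+1}$) follows.

The value $f_x$ is determined by the level-$r$ types of $x$ and of its mates. In the limit, the vertex of $x$ has $M^*$ individuals. Since $k^{-1}\mathbb P(M^*=k)=m^{-1}\mathbb P(M=k)$, the second claim follows from (a$_r$) and (b$_r$). ∎

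### 4.4 Conditional second moment asymptotics

It remains to compare the true patterns with independent ones. Let $\mathcal G$ be generated by $\mathcal F_s$ and the families of the non-reserved founders. The clusters, the open cells and the sets $\mathcal N_x$ are $\mathcal G$-measurable.

**Lemma 4.6 (Smoothness of the offsets).** *Let $u_1<\dots<u_k$ be left endpoints of typical cells, at mutual distance at least $\Delta$. Given $\mathcal G$, adding one to any coordinate of $(Z(u_1),\dots,Z(u_k))$ changes its law by at most $C(k,K)n^{-1/5}$ in total variation.*

*Proof.* We use the decomposition behind the Mineka coupling [11]. Up to a $\mathcal G$-measurable shift, the vector is a sum of independent vectors $V_j$, one for each reserved family. Let $P_j$ be the law of $V_j$. For nonzero $e\in\mathbb Z^k$, put
$$
w_j(e)=\sum_z\min\big(P_j(z),P_j(z+e)\big).
$$
The law $P_j$ dominates the measure $\frac12\sum_z\min(P_j(z),P_j(z+e))(\delta_z+\delta_{z+e})$, which has mass $w_j(e)$. So with probability $w_j(e)$, the vector $V_j$ contains $e$ times an independent fair Bernoulli variable.

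Let $Q$ be the number of $j$ for which this happens. It is a sum of independent indicators. A binomial law with parameters $Q$ and $1/2$ is within $(Q+1)^{-1/2}$ of its unit shift. Hence shifting $\sum_jV_j$ by $e$ changes its law by at most
$$
\mathbb E\big[(Q+1)^{-1/2}\big]\le\Big(\sum_jw_j(e)\Big)^{-1/2}. \tag{4.3}
$$

For any coupling $(V_j,V_j')$ of two copies of $V_j$, we have $w_j(e)\ge\mathbb P(V_j-V_j'=e)$. Fix $i$, and use the coupling that defines $q$. On the event $\mathcal E_\Delta\cap\{u_i-\Delta<\sigma_j+\chi\le u_i\}$, the difference $V_j-V'_j$ vanishes in the coordinates before $i$ and equals one in coordinate $i$. Its other coordinates are at most $K$ in absolute value.

There are at most $(2K+1)^k$ such vectors. As the cell is typical, one of them, say $e^{(i)}$, satisfies $\sum_jw_j(e^{(i)})\ge(2K+1)^{-k}n^{2/5}$.

The vectors $e^{(1)},\dots,e^{(k)}$ form a triangular matrix with unit diagonal and bounded entries. So every coordinate vector is an integer combination of them with bounded coefficients. The claim follows from (4.3) and the triangle inequality. ∎

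**Lemma 4.7 (Independent patterns).** *Almost surely, $X(G[\mathbf Z])=\bar X+o(n)$.*

*Proof.* Fix $\gamma>0$, and let $\theta$ be uniform on $\{1,\dots,R\}$. Call an integer $z$ *bad* if, given the $M_v$, the law of $\omega(z+\theta)$ is at distance more than $\gamma$ from the stationary law. By the ergodic theorem for the renewal sequence, we can fix $R$ so that the bad integers have upper density at most $\gamma$, almost surely.

Let $\boldsymbol\theta=(\theta_c)$ consist of independent copies of $\theta$. Non-empty cells have distinct offsets $Z(u_c)\le Z(t)$. Changing the patterns one at a time therefore gives, for large $t$,
$$
\big|\mathbb E_{\boldsymbol\theta}X(G[\mathbf Z+\boldsymbol\theta])-\bar X\big|\le C\gamma n, \tag{4.4}
$$
where $C$ does not depend on $\gamma$.

Regard $f_x$ as a function of the offsets, and put
$$
g_x(\mathbf z)=f_x(\mathbf z)-\mathbb E_{\boldsymbol\theta}f_x(\mathbf z+\boldsymbol\theta).
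$$
Suppose that $x$ and $x'$ are separated, and that $|u_c-u_{c'}|\ge\Delta$ for all $c\in\mathcal N_x$ and $c'\in\mathcal N_{x'}$. Shifting the offsets in $\mathcal N_x$ does not affect $g_{x'}$. So Lemma 4.6, applied to the cells of $\mathcal N_x\cup\mathcal N_{x'}$ and the bounded function $f_xg_{x'}$, gives
$$
\mathbb E\big[g_x(\mathbf Z)g_{x'}(\mathbf Z)\mid\mathcal G\big]=O(n^{-1/5}).
$$
There are $O(n^2\Delta)=O(n^{7/4})$ other pairs of separated individuals. Hence
$$
\mathbb E\Big[\Big(\frac1n\sum_{x\text{ separated}}g_x(\mathbf Z)\Big)^2\ \Big|\ \mathcal G\Big]=O(n^{-1/5}).
$$
By Chebyshev's inequality and the Borel–Cantelli lemma, the sum is $o(n)$ almost surely. By Lemma 4.5, the non-separated individuals contribute $o(n)$ as well. Thus
$$
X(G[\mathbf Z])=\mathbb E_{\boldsymbol\theta}X(G[\mathbf Z+\boldsymbol\theta])+o(n).
$$
Now use (4.4) and let $\gamma\downarrow0$. ∎

Lemmas 4.4, 4.5 and 4.7 together give (4.1). This completes the proof of Theorem 1.5(1). ∎

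## 5. Proofs of Theorem 1.5(2) and Proposition 1.3

### 5.1 Fixed gaps create cycles

Choose $k<l$, $d$ and $x_0$ such that
$$
c:=e^{-\alpha x_0}\,\mathbb P(T_l\le x_0,\ T_l-T_k=d)>0 .
$$
By (2.1) and (2.3), there are $(c+o(1))mN(t)$ individuals born by time $t-x_0$ whose birth processes lie in this event. To each of them associate the pair $(v,v')$ of vertices containing its $k$-th and $l$-th children.

The $l$-th children are born in the same order as the $k$-th children. So the pairs form a chain that is nondecreasing in both coordinates, and they take at most $2N(t)$ values. Thus all but $2N(t)$ of these individuals share their pair with another one.

If two individuals share $(v,v')$, the four edges from these children form a closed trail through $v$. So $v$ lies on a cycle of length at most four. A vertex contains the $k$-th children of at most $m$ individuals. Hence at least $(c-2/m+o(1))N(t)$ vertices lie on such cycles. ∎

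### 5.2 A Malthusian process with irregular growth

Let $U$ be uniform on $(1,2)$. For $j\ge1$, put $t_j=2^{4^j}$ and $a_j=\lfloor e^{t_j}t_j^{-2}\rfloor$. Take an independent integer $Q\ge1$ with $\mathbb P(Q=k)\asymp k^{-2}(\log k)^{-3/2}$ for large $k$, and with
$$
\mathbb EQ=(e^{-1}-e^{-2})^{-1}-\sum_ja_je^{-t_j}\in(4,5).
$$
Set
$$
\xi=Q\delta_U+\sum_ja_j\delta_{t_j+U}.
$$
Then $\alpha=1$, $\mu<\infty$, and survival is certain. Each $T_k$ is $U$ plus an independent shift, so the Lipschitz condition holds.

Let $s=t_j+2$. Let $Z'$ be the population size when the terms with index at least $j$ are removed from all birth processes. By time $s$, only the ancestor has used the $j$-th term, and the resulting $a_j$ children are still childless. So $Z(s)=Z'(s)+a_j$, and at most $Z'(s)$ vertices have positive in-degree.

At most $s+1$ generations appear by time $s$, and each has mean size at most $e^s$. Hence $\mathbb EZ'(s)\le(s+1)e^s$. With probability tending to one, none of these individuals has $Q>e^{2s}$.

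Remove also the term $Q\delta_U$ whenever $Q>e^{2s}$. The remaining intensity $\nu'$ is supported in $[1,2s^{1/4}]$ and satisfies $\int e^{-x}\nu'(dx)\le1-c's^{-1/2}$ for some $c'>0$. For $\varepsilon=c's^{-3/4}/2$, it follows that $\int e^{-(1-\varepsilon)x}\nu'(dx)\le1$. So the remaining population has mean size at most
$$
(s+1)e^{(1-\varepsilon)s}=(s+1)e^{s-c's^{1/4}/2}=o(a_j).
$$
Thus $Z'(s)/a_j\to0$ in probability, and so $N_0(t_j+2)/N(t_j+2)\to1$ in probability. Since $p_0<1$, this proves Proposition 1.3. ∎

## 6. Discrete-time processes: proofs of Corollaries 1.6 and 1.7

In Corollary 1.6, the vector $(T_1,\dots,T_k)$ has a joint density on $\{T_k<\infty\}$. So $\nu$ is absolutely continuous and there is no fixed gap. Also, (1.1) implies $\mu<\infty$. Both theorems therefore apply. Their limits hold almost surely, so they hold along the times $\tau_i\to\infty$. ∎

For Corollary 1.7, take $\xi_1=\dots=\xi_{M-1}=0$. Given $(M,f)$, let $\xi_M$ be the pure birth process with rates $f(0),f(1),\dots$. Let all individuals of vertex $1$ be born at time zero. This changes the count of individuals in Section 3.1 only by an additive constant, so the proof of Theorem 1.2(1) is unaffected.

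Each vertex starts to attract edges once it has sent all its own. By the memoryless property, the graphs $G_{\tau_{S_v}}$ therefore follow the stated attachment rule. Survival is certain because $f>0$.

Since $\int e^{-\theta x}\nu(dx)=\psi(\theta)/m$, the Malthusian parameter exists and (1.1) holds. Finally, given $f$, the birth process makes its $(i+1)$-th jump before $T$ with probability $f(i)/(\alpha+f(i))$, given that it has made $i$ jumps before $T$. This gives the stated formula for $\mathbb P(\eta(T)=k)$. ∎

## References

1. D. Aldous, Asymptotic fringe distributions for general families of random trees. *Ann. Appl. Probab.* 1 (1991).
2. S. Banerjee, P. Deka and M. Olvera-Cravioto, Local weak limits for collapsed branching processes with random out-degrees. arXiv:2302.00562.
3. N. Berger, C. Borgs, J. T. Chayes and A. Saberi, Asymptotic behavior and distributional limits of preferential attachment graphs. *Ann. Probab.* 42 (2014).
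4. B. Berndtsson and P. Jagers, Exponential growth of a branching process usually implies stable age distribution. *J. Appl. Probab.* 16 (1979).
5. S. Dereich and M. Ortgiese, Robust analysis of preferential attachment models with fitness. *Combin. Probab. Comput.* 23 (2014).
6. R. A. Doney, A limit theorem for a class of supercritical branching processes. *J. Appl. Probab.* 9 (1972).
7. A. Garavaglia, R. S. Hazra, R. van der Hofstad and R. Ray, Universality of the local limit of preferential attachment models. arXiv:2212.05551.
8. A. Garavaglia and R. van der Hofstad, From trees to graphs: collapsing continuous-time branching processes. *J. Appl. Probab.* 55 (2018); arXiv:1711.03358.
9. T. Iyer, Degree distributions in recursive trees with fitnesses. arXiv:2005.02197.
10. K.-S. Lau and C. R. Rao, Integrated Cauchy functional equation and characterizations of the exponential law. *Sankhyā Ser. A* 44 (1982).
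11. T. Lindvall, *Lectures on the Coupling Method*. Wiley, 1992.
12. C. McDiarmid, On the method of bounded differences. *Surveys in Combinatorics*, Cambridge University Press, 1989.
13. O. Nerman, On the convergence of supercritical general (C-M-J) branching processes. *Z. Wahrsch. Verw. Gebiete* 57 (1981).
14. O. Nerman and P. Jagers, The stable doubly infinite pedigree process of supercritical branching populations. *Z. Wahrsch. Verw. Gebiete* 65 (1984).
15. A. Rudas, B. Tóth and B. Valkó, Random trees and general branching processes. *Random Structures Algorithms* 31 (2007).
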